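\documentclass[reqno,12pt]{article}
\usepackage{amsfonts,latexsym,amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Qb}{\overline{\Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ord}{\mathop{\rm ord}\nolimits}
\newcommand{\QED}{\hfill{\bf QED}\medskip}

\begin{document}
\title{\bf Exact Determination of \\ Degree-One BBP Formulas for $\log r$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, in every integer base, the rational numbers whose
logarithms have a BBP formula of degree one. In particular, $\log 23$
has no such formula in any base, and neither $\log 2$ nor $\log 10$
has a decimal one. We also prove that each base carries only finitely
many linearly independent null formulas of degree one.
\end{abstract}

\section{Introduction}

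Bailey, Borwein and Plouffe~\cite{bbp} showed that remote digits of
certain constants can be computed without the preceding ones, and a
long list of series with this property has since been
compiled~\cite{comp}. The list contains binary formulas for
$\log 2,\log 3,\ldots,\log 22$. It contains none for $\log 23$, and
whether one exists has been the first open case since~\cite{bbp}. We
show here that there is none of degree one, whatever its base, length
or coefficients.

A \emph{BBP formula of degree one} is a series
\begin{eqnarray}\label{bbp}
  \sum_{k=0}^\infty \frac1{B^k}\sum_{j=1}^{l}\frac{a_j}{lk+j},
\end{eqnarray}
where the $a_j$ are rational and $B$ is an integer with $|B|\ge2$. By
partial fractions, every series $\sum R(k)B^{-k}$ in which $R\in\Q(k)$
has only simple rational poles differs from one of these by a rational
number. Write $B=\pm b^N$, where $b\ge2$ is not a perfect power. We
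then call~(\ref{bbp}) a \emph{$b$-ary formula}. The letter $b$ has
this meaning throughout, and ``formula'' always refers to degree one.
Familiar examples are
\begin{eqnarray}
  \log 2 &=& \sum_{k=1}^\infty\frac1{k\,2^k},\qquad\qquad
  \log\frac{10}{9}\;=\;\sum_{k=1}^\infty\frac1{k\,10^k},\\
  0 &=& \sum_{k=0}^\infty\frac1{16^k}\left(\frac{-8}{8k+1}+\frac8{8k+2}
        +\frac4{8k+3}+\frac8{8k+4}\right.\nonumber\\
    && \hspace*{2.5cm}\left.{}+\frac2{8k+5}+\frac2{8k+6}-\frac1{8k+7}\right).
    \label{null}
\end{eqnarray}
A series with sum zero, such as~(\ref{null}), is called a \emph{null
formula}; see~\cite{comp,bmp,km} for others.

The known binary formulas for logarithms come from factorizations of
$2^n\pm1$. Chamberland~\cite{cham} enlarged the supply by means of
Gaussian--Mersenne primes and Aurifeuillian factorizations. In the
other direction, the group generated by $2$ and the numbers $2^n\pm1$
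does not contain $23$, because $23$ always appears together with
$89$; see~\cite{bmp}. The closest earlier work is that of Borwein,
Borwein and Galway~\cite{bbg}. They used primitive prime divisors to
exclude \emph{Machin-type} formulas, which are assembled from a
prescribed list of logarithms or arctangents. We use their idea of
examining a primitive divisor of highest index. Such results do not,
however, exclude a general series~(\ref{bbp}), whose sum involves the
numbers $\log(1-\zeta b^{-1/m})$ for arbitrary $m$ and arbitrary roots
of unity $\zeta$. Our first result covers all of these series.

\begin{thm}\label{thm:one}
Let $r\ge2$ be an integer. If $\log r$ has a BBP formula of degree one
in an integer base $B$, then $|B|$ is a power of $2$ or of $3$. The
number $\log 23$ has no BBP formula of degree one in any integer base.
\end{thm}

This is a consequence of a complete classification. Let $\Phi_n$ be
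the $n$th cyclotomic polynomial. A \emph{block} $\cO$ of \emph{index}
$n$ is the set of roots of an irreducible factor of $\Phi_n(bx^2)$
over $\Q$. Put
\begin{eqnarray}\label{block}
  \delta(\cO):=\frac{|\cO|}2,\qquad
  A(\cO):=\prod_{x\in\cO}\left|\frac1x-1\right|
        =b^{\delta(\cO)}\prod_{x\in\cO}(1-x).
\end{eqnarray}
As we recall below, the integer $A(\cO)$ is either $\Phi_n(b)$ or one
of its two Aurifeuillian factors. A prime is \emph{primitive} for
$\cO$ if it divides $A(\cO)$ but not $n$. Each prime $p\nmid b$ is
primitive for exactly one block, which we denote by $\cO_p$.

\begin{thm}\label{thm:two}
{\rm(a)} Let $r$ be a positive rational number. Then $\log r$ has a
$b$-ary formula if and only if it is a rational linear combination of
the numbers $\log\bigl(A(\cO)/b^{\delta(\cO)}\bigr)$. The same
criterion holds if~$(\ref{bbp})$ is allowed algebraic coefficients and
an added algebraic constant.

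{\rm(b)} Let $b\in\{2,3\}$. Then $\log b$ has a $b$-ary formula. For
a prime $p\ne b$, the number $\log p$ has one if and only if
$A(\cO_p)$ equals $p^k$ or $p^k\ell$ for some $k\ge1$, where $\ell$ is
a prime dividing the index of $\cO_p$ and $\log\ell$ has a $b$-ary
formula.

{\rm(c)} The number of primes $p\le X$ such that $\log p$ has a
formula in some integer base is
$O\bigl(X\exp(-\log X/(53\log\log X))\bigr)$. In particular, these
primes have density zero among all primes.
\end{thm}

In Section 2 we construct the formulas and study the prime factors of
the blocks. In Section 3 we prove Theorems~\ref{thm:one}
and~\ref{thm:two}. In Section 4 we show that the $b$-ary null formulas
form a vector space of finite dimension (Theorem~\ref{thm:three}).
This requires a further, analytic, argument. The last section lists
what is left open.

\section{Constructing the Formulas}

One series can be put in the form~(\ref{bbp}) in many ways, by
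grouping its terms. To remove this ambiguity, we write it as
\begin{eqnarray*}
  S(F) &:=& \sum_{t\in\Q,\;t>0}\frac{F(t)}t,
\end{eqnarray*}
where $F(t)=(N/l)\,a_jB^{-k}$ at $t=N(lk+j)/l$, and $F(t)=0$
elsewhere. The functions $F$ that arise are exactly the
rational-valued functions for which there are positive integers $m$
and $P$ such that
\begin{eqnarray}\label{F}
  F(t)=0\quad\mbox{unless } mt\in\Z,\qquad
  F(t+P)=b^{-P}F(t)\quad\mbox{for all }t>0.
\end{eqnarray}
We identify a formula with its function $F$. The $b$-ary formulas then
form a vector space over $\Q$.

Let $\cO$ be a block of index $n$. The power sums
$s_k=\sum_{x\in\cO}x^k$ are rational, and $s_{k+2n}=b^{-n}s_k$.
Therefore
\begin{eqnarray}\label{gen}
  \log\frac{A(\cO)}{b^{\delta(\cO)}}
  \;=\;-\sum_{k=1}^\infty\frac{s_k}k
  \;=\;-\sum_{h=0}^\infty\frac1{b^{nh}}\sum_{j=1}^{2n}\frac{s_j}{2nh+j},
\end{eqnarray}
which proves the ``if'' part of Theorem~\ref{thm:two}(a).

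The reciprocals of the elements of $\cO$ form a full set of conjugate
algebraic integers, each equal to $\sqrt b$ times a root of unity. It
follows that $A(\cO)$ is a positive integer prime to $b$. Moreover,
$b^{\delta(\cO)}$ is an integer and $b$ is not a square, so
$\delta(\cO)$ is an integer. The product of the $A(\cO)$ over the
blocks of index $n$ is $\Phi_n(b)$.

The map $x\mapsto bx^2$ sends the roots of $\Phi_n(bx^2)$ two-to-one
onto the primitive $n$th roots of unity. Hence there is either one
block of index $n$, with $\delta=\varphi(n)$, or there are two, $\cO$
and $-\cO$, with $\delta=\varphi(n)/2$. In the second case we say that
$n$ \emph{splits}. This happens exactly when $\kappa\zeta$ is a square
in $\Q(\zeta)$, where $\kappa>1$ is the squarefree part of $b$ and
$\zeta$ has order $n$. The classical criterion~\cite{schinzel} is
\begin{eqnarray}\label{split}
  n\mbox{ splits}\iff n\mbox{ is an odd multiple of }
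  n_0:=\left\{\begin{array}{ll}\kappa,&\kappa\equiv1\pmod4,\\
  2\kappa,&\mbox{otherwise.}\end{array}\right.
\end{eqnarray}
Indeed, the condition says that $\sqrt\kappa\in\Q(\zeta)$ if $n$ is
odd, that $\sqrt{-\kappa}\in\Q(\zeta)$ if $n\equiv2\pmod4$, and that
$\sqrt\kappa\in\Q(\sqrt\zeta)\setminus\Q(\zeta)$ if $4\mid n$.
Comparing conductors gives~(\ref{split}). Note that $n_0\ge4$.

We use the following standard facts. A prime $p\nmid b$ divides
$\Phi_n(b)$ if and only if $n=dp^i$ with $i\ge0$, where $d$ is the
order of $b$ modulo $p$. If $i\ge1$ we call $p$ \emph{intrinsic}. In
that case $p$ is the largest prime factor of $n$, and
$p^2\nmid\Phi_n(b)$ unless $n=2$.

A primitive prime $p$ cannot divide both $A(\cO)$ and $A(-\cO)$.
Otherwise there would be $x\in\cO$ and $x'\in-\cO$, both congruent to
$1$ modulo one prime above $p$. Then $x/x'$ is a $2n$th root of unity
congruent to $1$. Since $p\equiv1\pmod n$ and $n\ge4$, we have
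$p\nmid2n$, and so $x=x'$, which is false. This justifies the notation
$\cO_p$.

The next lemma is due in essence to Bang and Zsigmondy~\cite{zsig}
and, for split indices, to Schinzel~\cite{schinzel}. We include a
proof of the split case, in the form that we need.

\begin{lem}\label{lem:prim}
Every block has a primitive prime, apart from the following.
\begin{itemize}
\item For $b=2$, one block of each of the indices $1,4,6,12,20$, with
  $A=1,1,3,1,5$ respectively.
\item For $b=3$, one block of index $6$, with $A=1$.
\item When $b+1$ is a power of $2$, the block of index $2$.
\end{itemize}
Moreover, there is a constant $c_0>0$ such that
$A(\cO)\ge e^{c_0\varphi(n)}$ for all blocks of sufficiently large
index $n$.
\end{lem}

\noindent{\bf Proof.} By Zsigmondy's theorem, $\Phi_n(b)$ has a prime
factor not dividing $n$ unless $(b,n)$ is $(2,1)$ or $(2,6)$, or $n=2$
and $b+1$ is a power of $2$. Also
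$\Phi_n(b)\ge b^{\varphi(n)}\prod_{d\ge1}(1-b^{-d})>b^{\varphi(n)}/4$.
This deals with the indices that do not split.

Now let $n$ split. Let $q$ be a prime factor of $n/n_0$, if there is
one. Then $q$ is odd and $n':=n/q$ also splits. We claim that
\begin{eqnarray}\label{rho}
  A(\cO)\ge\rho^{\varphi(n')},\qquad
  \rho:=\left\{\begin{array}{ll} b^{q/2}-1,& q\mid n',\\
  (b^{q/2}-1)/(\sqrt b+1),& q\nmid n'.\end{array}\right.
\end{eqnarray}
Let $1/y\in\cO$, so that $y^2=b\zeta$ with $\zeta$ of order $n$, and
$\Q(y)=\Q(\zeta)$. The square of $y^q/b^{(q-1)/2}$ is $b\zeta^q$.
Since $n'$ splits, $y^q$ lies in $\Q(\zeta^q)$. So the conjugates of
$y$ over $\Q(\zeta^q)$ are roots of $Y^q-y^q$. They are all $q$ of the
roots if $q\mid n'$, and all but one otherwise. The product of
$|y'-1|$ over these conjugates $y'$ is therefore at least $\rho$. The
conjugates of $y$ over $\Q$ fall into $\varphi(n')$ such sets,
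and~(\ref{rho}) follows.

If $b\ge5$, then $A(\cO)\ge(\sqrt b-1)^{\varphi(n)}>1$ directly
from~(\ref{block}). If $b\in\{2,3\}$, then $n_0=2b$. For $n>n_0$ take
$q$ to be the largest prime factor of $n/n_0$. Unless $(b,n)=(2,12)$,
we have $q\ge5$ or $q\mid n'$, and so $\rho\ge e^{c_0q}$ for an
absolute constant $c_0>0$. As $\varphi(n')\ge\varphi(n)/q$, we obtain
$A(\cO)\ge e^{c_0\varphi(n)}>1$. The cases left over are
$\Phi_4(2)=1\cdot5$, $\Phi_{12}(2)=1\cdot13$ and $\Phi_6(3)=1\cdot7$.

It remains to exclude $A(\cO)=\ell$, where $\ell$ is an intrinsic
prime. Here $\ell$ is odd, since for odd $b$ no power of $2$ splits.
Thus $\ell\nmid n_0$, and the order of $b$ modulo $\ell$ splits and is
at least $4$. Hence $\ell\ge5$. Taking $q=\ell$ in~(\ref{rho}) gives
$A(\cO)\ge\rho^2$. This exceeds $\ell$ when $b\ge3$ or $\ell\ge7$. If
$b=2$ and $\ell=5$, then $n=4\cdot5^i$. For $i\ge2$ we get
$A(\cO)\ge(2^{5/2}-1)^8>5$. For $i=1$ both blocks have $A>1$, so their
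values are the two factors of $\Phi_{20}(2)=5\cdot41$. \QED

Table~1 lists the binary blocks belonging to the odd primes below
$100$. The entries for $n=28,36,60$ follow from Lemma~\ref{lem:prim},
because $\Phi_n(2)$ is then a product of two primes. The entry for
$n=52$ follows from $\Phi_{52}(2)=53\cdot157\cdot1613$
and~(\ref{rho}), which gives $A>1300$ for both blocks.

\begin{table}[ht]\begin{center}
\begin{tabular}{|r|r|l||r|r|l||r|r|l|}
\hline
$p$&$n$&$A(\cO_p)$&$p$&$n$&$A(\cO_p)$&$p$&$n$&$A(\cO_p)$\\
\hline
3&2&$3$&29&28&$29$&61&60&$61$\\
5&4&$5$&31&5&$31$&67&66&$67\cdot20857$\\
7&3&$7$&37&36&$37$&71&35&$71\cdot122921$\\
11&10&$11$&41&20&$41$&73&9&$73$\\
13&12&$13$&43&14&$43$&79&39&$79\cdot121369$\\
17&8&$17$&47&23&$47\cdot178481$&83&82&$83\cdot8831418697$\\
19&18&$3\cdot19$&53&52&$53\cdot157$&89&11&$23\cdot89$\\
23&11&$23\cdot89$&59&58&$59\cdot3033169$&97&48&$97\cdot673$\\
\hline
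\end{tabular}
\caption{The blocks $\cO_p$ and their indices for $b=2$}
\end{center}\end{table}

By Theorem~\ref{thm:two}(b), the primes below $100$ whose logarithms
have no binary formula are exactly
\begin{eqnarray*}
  23,\ 47,\ 53,\ 59,\ 67,\ 71,\ 79,\ 83,\ 89,\ 97.
\end{eqnarray*}

\section{Proof of Theorems~\ref{thm:one} and~\ref{thm:two}}

Let $\mu_m$ be the group of $m$th roots of unity and $\mu_\infty$ the
group of all roots of unity. Put
\begin{eqnarray*}
  \theta_m:=b^{-1/(2m)},\qquad U_m:=\mu_\infty\,\theta_m.
\end{eqnarray*}
Thus $U_1$ is the union of all the blocks, and $u^m\in U_1$ for
$u\in U_m$. For $u\in U_m$ define the function $f_u$ by
$f_u(k/(2m))=u^k/(2m)$ for $k=1,2,\ldots$, and $f_u=0$ elsewhere. Then
\begin{eqnarray}\label{dist}
  S(f_u)=-\log(1-u),\qquad
  \sum_{\eta\in\mu_g}f_{\eta u}=f_{u^g}\quad\mbox{for }g\mid m.
\end{eqnarray}
Let $F$ be a function with algebraic values that satisfies~(\ref{F}).
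The sequence $F(k/(2m))\,\theta_m^{-k}$ is periodic, and its finite
Fourier expansion gives
\begin{eqnarray}\label{expand}
  F=\sum_{u\in U_m}\gamma_uf_u,\qquad
  S(F)=-\sum_{u\in U_m}\gamma_u\log(1-u).
\end{eqnarray}
The coefficients $\gamma_u$ are algebraic, and almost all of them are
zero.

We need two tools. The first is Baker's theorem~\cite[Theorem
2.1]{baker}, which was applied to series of this kind
in~\cite{asst,lag}. It states that if $\lambda_1,\ldots,\lambda_s$ are
logarithms of algebraic numbers, linearly independent over $\Q$, then
$1,\lambda_1,\ldots,\lambda_s$ are linearly independent over $\Qb$.
Write $[\alpha]$ for $1\otimes\alpha$ in the $\Qb$-vector space
$T:=\Qb\otimes_{\Z}\Qb^{\times}$. Expressing the logarithms in terms
of a basis of their rational span, we see that for algebraic
$\alpha_i\ne0$ and $\beta_i$,
\begin{eqnarray}\label{baker}
  \beta_0+\sum_{i\ge1}\beta_i\log\alpha_i=0
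  \quad\Longrightarrow\quad
  \beta_0=0\ \mbox{ and }\ \sum_{i\ge1}\beta_i[\alpha_i]=0\mbox{ in }T.
\end{eqnarray}

The second tool is Kummer theory. The field $K=\Q(\mu_\infty)$
contains $\theta_m^m=b^{-1/2}$; in fact $\sqrt b\in\Q(\mu_{4b})$. The
degree of $\theta_m$ over $K$ is the least divisor $k$ of $m$ with
$\theta_m^k\in K$. For this $k$ put $s=2m/k$. The real field
$\Q(b^{1/s})$ is Galois over $\Q$, and it has degree $s$ because $b$
is not a perfect power. So $s\le2$ and $k=m$. Hence
\begin{eqnarray}\label{kummer}
  \mbox{each }\omega\in\mu_m\mbox{ equals }\sigma(\theta_m)/\theta_m
  \mbox{ for some }\sigma\in{\rm Gal}(\Qb/K).
\end{eqnarray}

\medskip\noindent{\bf Proof of Theorem~\ref{thm:two}(a).} Suppose that
$\log r=\beta+S(F)$, where $\beta$ and the values of $F$ are
algebraic. By~(\ref{expand}) and~(\ref{baker}),
\begin{eqnarray}\label{r}
  [r] &=& -\sum_{u\in U_m}\gamma_u[1-u].
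\end{eqnarray}
Define $\nu(\alpha):=[N_{E/\Q}(\alpha)]/[E:\Q]$, where $E$ is any
number field containing $\alpha$. This is a homomorphism which takes
the same value on conjugates, and it extends to a linear map from $T$
to $\Qb\otimes\Q^\times$. By~(\ref{kummer}) the numbers $1-\omega u$
with $\omega\in\mu_m$ are conjugate, and their product is $1-u^m$. If
$\cO$ is the block containing $u^m$, then
\begin{eqnarray*}
  \nu(1-u)\;=\;\frac1m\,\nu(1-u^m)
  \;=\;\frac1{2m\,\delta(\cO)}\left[\frac{A(\cO)}{b^{\delta(\cO)}}\right].
\end{eqnarray*}
Applying $\nu$ to~(\ref{r}), we find that $[r]$ is a $\Qb$-linear
combination of the vectors $[A(\cO)/b^{\delta(\cO)}]$. All these
vectors, and $[r]$ too, lie in $\Q\otimes\Q^\times$, so the
coefficients can be taken rational. Together with~(\ref{gen}), this
proves (a). \QED

\noindent{\bf Proof of Theorem~\ref{thm:two}(b).} Let $V$ be the
rational span of the numbers~(\ref{gen}). For $b\in\{2,3\}$ there is a
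block with $A=1$, so $\log b\in V$. The other exceptional values in
Lemma~\ref{lem:prim} are $3$ and $5$ for $b=2$, and $4$ for $b=3$.
These are powers of the values $\Phi_2(2)$, $\Phi_4(2)$ and
$\Phi_1(3)$ of non-exceptional blocks. Hence $V$ is spanned by
$\log b$ and the $\log A(\cO)$ for blocks that have a primitive prime.

Suppose that $\log p$ is a combination of these, and let $\cO$ be a
block of largest index among those with a non-zero coefficient. A
primitive prime of $\cO$ divides the value of no other block that
occurs, so by unique factorization it equals $p$. Thus $\cO=\cO_p$,
and $p$ is its only primitive prime. So $A(\cO_p)$ is $p^k$ or
$p^k\ell$ with $\ell$ intrinsic. In the second case
$\log\ell=\log A(\cO_p)-k\log p$ lies in $V$. The converse is
immediate. \QED

\noindent{\bf Proof of Theorem~\ref{thm:one}.} Let $b\ge5$, and
suppose that $\log r$ has a $b$-ary formula. By
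Theorem~\ref{thm:two}(a),
\begin{eqnarray}\label{prod}
  r &=& \prod_{\cO}\left(\frac{A(\cO)}{b^{\delta(\cO)}}\right)^{y(\cO)}
\end{eqnarray}
with finitely many non-zero rational exponents $y(\cO)$, and at least
one. Since $r$ is an integer and the $A(\cO)$ are prime to $b$, we
have
\begin{eqnarray}\label{ineq}
  \sum_{\cO}y(\cO)\,\delta(\cO)\le0,\qquad
  \sum_{\cO}y(\cO)\ord_pA(\cO)\ge0\quad\mbox{for all }p\nmid b.
\end{eqnarray}

Attach a prime $p(\cO)$ to each block as follows. If $\cO$ has an odd
primitive prime, choose one. Otherwise, by Lemma~\ref{lem:prim}, the
index is $1$ or $2$ and $A(\cO)=b\mp1$ is a power of $2$; we then put
$p(\cO)=2$. As $b\ge5$, this happens for at most one block, and for
that block $4\mid A(\cO)$. Distinct blocks receive distinct primes.

Say that $\cO'$ \emph{lies over} $\cO$ if $\cO'\ne\cO$ and
$p:=p(\cO)$ divides $A(\cO')$. Let $n$ and $n'$ be the two indices.
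\begin{itemize}
\item If $p$ is odd, then $n'=np^i$ with $i\ge1$, and
  $\ord_pA(\cO')=1$. By~(\ref{split}), $n'$ splits if and only if $n$
  does, so $\delta(\cO')=\varphi(p^i)\,\delta(\cO)\ge2\delta(\cO)$.
\item If $p=2$, then $n'$ is a power of $2$, possibly $1$. Here
  $\ord_2A(\cO')=1$, $\ord_2A(\cO)\ge2$ and
  $\delta(\cO)=1\le\delta(\cO')$.
\end{itemize}
In both cases $p$ is the largest prime factor of $2n'$, so each block
lies over at most one other. In both cases also
\begin{eqnarray}\label{half}
  \delta(\cO)\,\frac{\ord_pA(\cO')}{\ord_pA(\cO)}
  &\le&\frac12\,\delta(\cO').
\end{eqnarray}

Write $y=y^+-y^-$ for the decomposition into positive and negative
parts. The second inequality in~(\ref{ineq}) with $p=p(\cO)$, combined
with~(\ref{half}), gives
\begin{eqnarray*}
  y^-(\cO)\,\delta(\cO)&\le&\frac12
  \sum_{\cO'\ {\rm over}\ \cO}y^+(\cO')\,\delta(\cO').
\end{eqnarray*}
Summing over $\cO$, we get $\sum y^-\delta\le\frac12\sum y^+\delta$.
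But $\sum y^+\delta\le\sum y^-\delta$ by the first inequality
in~(\ref{ineq}). So all the exponents vanish, a contradiction. Since
$4$ is a perfect power, $b$ must be $2$ or $3$.

Finally, $23$ is primitive of index $11$ for both $b=2$ and $b=3$.
This index does not split in either base, and
\begin{eqnarray*}
  \Phi_{11}(2)=2047=23\cdot89,\qquad
  \Phi_{11}(3)=88573=23\cdot3851.
\end{eqnarray*}
By Theorem~\ref{thm:two}(b), $\log23$ has neither a binary nor a
ternary formula. \QED

\noindent{\bf Proof of Theorem~\ref{thm:two}(c).} By
Theorem~\ref{thm:one} we may take $b\in\{2,3\}$. Let $\log p$ have a
$b$-ary formula, with $p\le X$ large, and let $n<p$ be the index of
$\cO_p$. By (b), each $n$ arises from at most two such primes. For
large $n$, part (b) and Lemma~\ref{lem:prim} give
\begin{eqnarray*}
  c_0\,\varphi(n)&\le&\log n+\ord_p(b^n-1)\,\log p.
\end{eqnarray*}
Stewart~\cite{stewart} proved that, for all sufficiently large $p$ and
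all $n\ge2$,
\begin{eqnarray*}
  \ord_p(b^n-1)&<&p\,\exp\left(-\frac{\log p}{52\log\log p}\right)\log b
  +\ord_pn.
\end{eqnarray*}
Here $\ord_pn=0$. As $n=O(\varphi(n)\log\log X)$, the index $n$ is
$O\bigl(X\exp(-\log X/(53\log\log X))\bigr)$, and (c) follows. \QED

\section{A Finiteness Theorem for Null Formulas}

The norm $\nu$ discards most of the information about the numbers
$1-u$. To control null formulas we need all the multiplicative
relations among these numbers. Those coming from
$\prod_{\eta\in\mu_g}(1-\eta u)=1-u^g$ correspond,
by~(\ref{dist}), to the zero function. We show that all the others
come from a finite set of $u$. The corresponding question for the
cyclotomic numbers $1-\zeta$ was answered by Bass~\cite{bass}.

A \emph{relation of level $m$} is a finitely supported family
$(\gamma_u)_{u\in U_m}$ of algebraic numbers such that
\begin{eqnarray}\label{rel}
  \sum_{u\in U_m}\gamma_u[1-u]&=&0\quad\mbox{in }T.
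\end{eqnarray}
By~(\ref{expand}) and~(\ref{baker}), every null formula is
$\sum\gamma_uf_u$ for some relation $\gamma$. Call a relation
\emph{reduced} if there is an integer $j$ prime to $m$ such that
\begin{eqnarray}\label{red}
  \gamma_{\omega u}&=&\omega^{-j}\gamma_u
  \qquad(\omega\in\mu_m,\ u\in U_m).
\end{eqnarray}

The group ${\rm Gal}(\Qb/\Q)$ acts $\Qb$-linearly on $T$ through the
second factor. So by~(\ref{kummer}), the space of relations of level
$m$ is stable under translation by $\mu_m$. Every relation is
therefore a sum of relations satisfying~(\ref{red}) for
$j=1,\ldots,m$. If $g=\gcd(j,m)$, such a relation is constant on
cosets of $\mu_g$. Setting $\gamma'_{u^g}=\gamma_u$ then defines a
reduced relation of level $m/g$, and
$\sum\gamma'_vf_v=\sum\gamma_uf_u$ by~(\ref{dist}). Thus the null
formulas lie in the span of the functions attached to reduced
relations.

Fix a non-zero reduced relation $\gamma$ of level $m$. Put
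$W=\{u^m:\gamma_u\ne0\}\subset U_1$. Among the indices of the blocks
that meet $W$, let $n_1,\ldots,n_s$ be those that are maximal with
respect to divisibility, and put
\begin{eqnarray*}
  L&:=&4b\,n_1\cdots n_s.
\end{eqnarray*}
Every $u$ in the support of $\gamma$ is of the form $\zeta\theta_m$
with $\zeta^{mL}=1$. The first of the next two lemmas will show that
$L$ is small compared with $m$, and the second that it is not.

\begin{lem}\label{lem:padic}
Let $w\in W$ lie in a block $\cO$ of index
$n\in\{n_1,\ldots,n_s\}$. If $p$ is an odd primitive prime of $\cO$
and $e=\ord_pA(\cO)$, then $p^e$ divides $m$.
\end{lem}

\noindent{\bf Proof.} Since $p\mid A(\cO)$, we can embed $\Qb$ in
$\C_p$ in such a way that $\ord_p(1-w)>0$. Suppose that $w'\in U_1$
also satisfies $\ord_p(1-w')>0$. Then $w'/w$ is a root of unity of
order $p^i$ for some $i\ge0$, and $w'$ has index $np^i$. So $w'=w$
whenever $w'$ lies in $W$ or in $\cO$. The second case
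and~(\ref{block}) show that $\ord_p(1-w)=e$. The first shows that,
when we apply $\ord_p$ to~(\ref{rel}), only the $u$ with $u^m=w$
contribute.

Suppose that $f:=\ord_pm$ is less than $e$. The $p$-adic exponential
$u_0=\exp(m^{-1}\log w)$ converges, and it satisfies $u_0^m=w$ and
$\ord_p(1-u_0)=e-f\ge1$. By~(\ref{red}), $\gamma_{u_0}\ne0$. For
$\omega\in\mu_m$ with $\omega\ne1$ we have
$\ord_p(1-\omega u_0)=\ord_p(1-\omega)$. This is $1/\varphi(p^i)$ if
$\omega$ has order $p^i$, and zero if its order is not a power of $p$.
Therefore
\begin{eqnarray*}
  0&=&e-f+\sum_{i=1}^f\frac1{\varphi(p^i)}
      \sum_{\omega\ {\rm of\ order}\ p^i}\omega^{-j}.
\end{eqnarray*}
If $f\ge1$ then $p\nmid j$, so the inner sum is $-1$ for $i=1$ and $0$
for $i\ge2$. The right side is thus at least $1-1/(p-1)>0$, a
contradiction. \QED

\begin{lem}\label{lem:arch}
Let $m\ge2$ have $k_0$ distinct prime factors, and put
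$\tau=\pi+\frac12\log b$. Then
\begin{eqnarray}\label{count}
  \frac{\varphi(m)}L-2^{k_0}&\le&2+4\tau L.
\end{eqnarray}
\end{lem}

\noindent{\bf Proof.} Changing $j$ by a multiple of $m$, we may assume
that it is prime to $mL$. For $k,h\in\Z$ put
\begin{eqnarray*}
  \Psi(k):=\sum_\zeta\gamma_{\zeta\theta_m}\,\zeta^k,\qquad
  \psi(h):=\Psi(j+mh).
\end{eqnarray*}
The function $\Psi$ is not identically zero and has period $mL$.
By~(\ref{red}), it vanishes unless $k\equiv j\pmod m$. So $\psi$ is
not identically zero and has period $L$. Rescaling $\gamma$, we may
assume that $\max|\psi|=1=|\psi(h_0)|$, where $0\le h_0<L$.

Let $i$ be an integer with
\begin{eqnarray}\label{i}
  0<i<m,\qquad \gcd(i,m)=1,\qquad i\equiv j\pmod L.
\end{eqnarray}
By inclusion--exclusion over the primes that divide $m$ but not $L$,
there are at least $\varphi(m)/L-2^{k_0}$ such integers. Each is prime
to $mL$, so we can solve $ti\equiv j\pmod{mL}$, and then
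$t\equiv1\pmod L$. An automorphism of $\Qb$ which raises the elements
of $\mu_{mL}$ to the power $t$ fixes $\sqrt b$, because $4b\mid L$.
By~(\ref{kummer}) it can be chosen to fix $\theta_m$. Apply this
automorphism to~(\ref{rel}), followed by the linear map
$[\alpha]\mapsto\log|\alpha|$. The result is
\begin{eqnarray*}
  0\;=\;\sum_\zeta\gamma_{\zeta\theta_m}\log|1-\zeta^t\theta_m|
  \;=\;-\frac12\sum_{k\ne0}\Psi(tk)\,\frac{\theta_m^{|k|}}{|k|}.
\end{eqnarray*}
Only the terms $k=i+mh$ survive, and for these
$tk\equiv j+mh\pmod{mL}$. With $z=b^{-1/2}$ we obtain
\begin{eqnarray}\label{zero}
  \sum_{h\in\Z}\psi(h)\,\frac{z^{|h+a|}}{|h+a|}&=&0
  \qquad\mbox{at }a=\frac im.
\end{eqnarray}

Now regard $a$ as a complex variable, and consider the entire function
\begin{eqnarray*}
  E(a)&:=&\sin(\pi a)\left(\sum_{h\ge0}\frac{\psi(h)\,z^{h+a}}{h+a}
        -\sum_{h<0}\frac{\psi(h)\,z^{-h-a}}{h+a}\right).
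\end{eqnarray*}
By~(\ref{zero}), $E(i/m)=0$ for every $i$ in~(\ref{i}). All these
zeros lie within distance $L$ of $-h_0$, and $|E(-h_0)|=\pi$. Since
$|\sin(\pi a)/(h+a)|\le\pi e^{\pi|a|}$ and
$\sum_{h\in\Z}z^{|h|}<6$, we have $|E(a)|\le6\pi e^{\tau|a|}$.
Jensen's formula on the circle with centre $-h_0$ and radius $3L$
bounds the number of these zeros by
$(\log6+4\tau L)/\log3$. This proves~(\ref{count}). \QED

We now combine the two lemmas. All constants below depend only on $b$.
For a block of index $n\ge3$, the primitive primes are odd and the
part of $A(\cO)$ composed of them is at least $A(\cO)/n$. By
Lemma~\ref{lem:prim}, this part is at least $e^{c_1\varphi(n)}$ once
$n\ge c_2$, for suitable $c_1>0$ and $c_2\ge3$. Enlarge $c_2$ so that
also $\log n\le c_1\varphi(n)/3$ for $n\ge c_2$. Blocks of different
indices have different primitive primes, so Lemma~\ref{lem:padic}
gives
\begin{eqnarray*}
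  \sum_{n_i\ge c_2}\log n_i\;\le\;\frac{c_1}3\sum_{n_i\ge c_2}\varphi(n_i)
  \;\le\;\frac13\log m.
\end{eqnarray*}
The $n_i$ are distinct, and hence $L=O(m^{1/3})$. Inserting this
in~(\ref{count}), and using $2^{k_0}=O(m^{1/3})$, we get
$\varphi(m)=O(m^{2/3})$. So $m$ is bounded, and then so is $L$.

It follows that all reduced relations, of all levels, are supported in
one finite set. Every null formula lies in the $\Qb$-span of the
corresponding functions $f_u$. Rational-valued functions that are
linearly independent over $\Q$ remain so over $\Qb$, and we have proved
the following.

\begin{thm}\label{thm:three}
For each $b$, the $b$-ary null formulas of degree one, of all lengths
and in all the bases $\pm b^N$, form a vector space of finite
dimension over $\Q$.
\end{thm}

In particular, the $b$-ary formulas for a given constant, if there are
any, form an affine space of finite dimension.

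\section{Conclusion}

The question of degree-one formulas for logarithms of rational numbers
is settled by Theorems~\ref{thm:one} and~\ref{thm:two}. Three related
questions are not.

\begin{itemize}
\item[\bf 1.] We prove nothing about series with denominators
$(lk+j)^d$ for $d\ge2$. To exclude such a formula for $\log23$ by the
present method, one would need an analogue of Baker's theorem for
polylogarithms.

\item[\bf 2.] The bounds in the proof of Theorem~\ref{thm:three} are
effective, but we have not worked them out. Thus we do not know the
dimension for $b=2$, or whether the null formulas
in~\cite{comp,bmp,km} generate all the binary ones.

\item[\bf 3.] Every Mersenne prime satisfies the criterion of
Theorem~\ref{thm:two}(b). So one expects infinitely many primes to
have a binary formula for their logarithm, although by
Theorem~\ref{thm:two}(c) almost all primes have none. We have no proof
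of this expectation.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{asst} S.~D. Adhikari, N. Saradha, T.~N. Shorey and R.
Tijdeman, Transcendental infinite sums, \emph{Indag. Math. (N.S.)}
{\bf 12} (2001), 1--14.

\bibitem{comp} D.~H. Bailey, A compendium of BBP-type formulas for
mathematical constants, manuscript, version of April 8, 2023.

\bibitem{bbp} D.~H. Bailey, P.~B. Borwein and S. Plouffe, On the rapid
computation of various polylogarithmic constants, \emph{Math. Comp.}
{\bf 66} (1997), 903--913.

\bibitem{baker} A. Baker, \emph{Transcendental Number Theory},
Cambridge University Press, 1975.

\bibitem{bmp} D. Barsky, V. Mu\~noz and R. P\'erez-Marco, On the
genesis of BBP formulas, arXiv:1906.09629.

\bibitem{bass} H. Bass, Generators and relations for cyclotomic units,
\emph{Nagoya Math. J.} {\bf 27} (1966), 401--407.

\bibitem{bbg} J.~M. Borwein, D. Borwein and W.~F. Galway, Finding and
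excluding $b$-ary Machin-type individual digit formulae, \emph{Canad.
J. Math.} {\bf 56} (2004), 897--925.

\bibitem{cham} M. Chamberland, Binary BBP-formulae for logarithms and
generalized Gaussian--Mersenne primes, \emph{J. Integer Seq.} {\bf 6}
(2003), Article 03.3.7.

\bibitem{km} S. Kristensen and O. Mathiasen, BBP-type formulas -- an
elementary approach, arXiv:2208.07696.

\bibitem{lag} J.~C. Lagarias, On the normality of arithmetical
constants, \emph{Experiment. Math.} {\bf 10} (2001), 355--368.

\bibitem{schinzel} A. Schinzel, On primitive prime factors of
$a^n-b^n$, \emph{Proc. Cambridge Philos. Soc.} {\bf 58} (1962),
555--562.

\bibitem{stewart} C.~L. Stewart, On divisors of Lucas and Lehmer
numbers, \emph{Acta Math.} {\bf 211} (2013), 291--314.

\bibitem{zsig} K. Zsigmondy, Zur Theorie der Potenzreste,
\emph{Monatsh. Math. Phys.} {\bf 3} (1892), 265--284.

\end{thebibliography}

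\end{document}
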